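\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,xspace,hyperref}

\title[Commensurated subgroups]{Commensurated subgroups of Neretin and Higman--Thompson groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\tdlc}{t.d.l.c.\@\xspace}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\Trd}{\mathcal{T}_{d,k}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\AAut}{\mathrm{AAut}}
\newcommand{\aaut}{\mathrm{AAut}(\mathcal{T}_{d,k})}
\newcommand{\aut}{\mathrm{Aut}(\mathcal{T}_{d,k})}
\newcommand{\Homeo}{\mathrm{Homeo}}
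\newcommand{\diam}{\mathrm{diam}}

\begin{document}

\begin{abstract}
We show that a group of homeomorphisms of $\partial\Trd$ commensurated by the Neretin group $\aaut$ is finite, is commensurable with $\aut$, or contains $\aaut$. Hence $\aaut$ has exactly three commensurability classes of commensurated subgroups. This removes the closedness hypothesis from a theorem of Le Boudec and Wesolek.

The proof goes through a description of the groups of homeomorphisms commensurated by the Higman--Thompson group $V_{d,k}$. We also characterize the commensurated subgroups of $V_{d,k}$ itself and show that they form exactly $2^{\aleph_0}$ commensurability classes. As an application, Thompson's group $V$ has completions that are not topologically simple, while its topologically simple completions are countable in number and all act by almost automorphisms on trees of finite type. This answers questions of Lederle.
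\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $d,k\geq 2$, and let $\Trd$ be the rooted tree whose root has $k$ children and whose other vertices have $d$ children. Its boundary $X:=\partial\Trd$ consists of $k$ copies of the Cantor set $C:=\{0,\dots,d-1\}^{\mathbb N}$. The \textbf{Neretin group} $\aaut$ is the group of homeomorphisms of $X$ that are homotheties on the parts of some finite partition into balls \cite{Ner,CdM}. It is a totally disconnected locally compact (\tdlc) group in which $\aut$ is compact and open. The elements given by finitely many prefix replacements form the \textbf{Higman--Thompson group} $V_{d,k}$, and $V_{2,2}$ is Thompson's group $V$.

Two subgroups of a group are \textbf{commensurable} if their intersection has finite index in each. A group $G$ \textbf{commensurates} $\Lambda$ if all $G$-conjugates of $\Lambda$ are commensurable. We do not require $\Lambda$ to be contained in $G$.

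\subsection{Subgroups commensurated by $\aaut$}

A. Le Boudec and P. Wesolek proved that a proper infinite commensurated subgroup of $\aaut$ has compact open closure \cite[Theorem 1.6]{LBW}. The \emph{closed} commensurated subgroups therefore form three commensurability classes. They also observed that non-closed commensurated subgroups exist \cite[Example 4.4]{LBW}, and their theorem leaves open whether these give further classes. We show that they do not, and we allow $\Lambda$ to be any group of homeomorphisms.

\begin{thm}[See Theorem~\ref{thm:neretin}]\label{intro:neretin}
Let $\Lambda\leq\Homeo(X)$ be commensurated by $\aaut$. Then $\Lambda$ is finite, or $\Lambda$ is commensurable with $\aut$, or $\Lambda$ contains $\aaut$. In particular, the abstract group $\aaut$ has exactly three commensurability classes of commensurated subgroups.
\end{thm}

The closest result of this kind that we know is due to F. Le Ma\^{\i}tre and Wesolek \cite{LMW}, who dispense with closedness for Burger--Mozes groups whose local action is $2$-transitive with perfect point stabilizers. There the proper infinite commensurated subgroups turn out to be open. That fails for $\aaut$, because $\aut$ has non-closed subgroups of index two.

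\subsection{Subgroups commensurated by $V_{d,k}$}

Most of our arguments only use commensuration by the countable group $V_{d,k}$. For $M\leq\Homeo(C)$, let $M^d\leq\Homeo(C)$ be the product of $d$ copies of $M$ acting on the $d$ maximal proper balls of $C$. Let $M^k\leq\Homeo(X)$ be the product of $k$ copies of $M$ acting on the $k$ copies of $C$. Homeomorphism groups carry the topology of uniform convergence.

\begin{defn}
A subgroup $L\leq \Homeo(C)$ is \textbf{branching} if it is compact and contains $L^d$ as a subgroup of finite index.
\end{defn}

This condition is borrowed from the theory of regular branch groups \cite{BGS}, but here $L$ need not preserve the $d$-ary tree, and it may be trivial.

\begin{thm}[See Section~\ref{sec:branching}]\label{intro:branching}
Let $\Lambda\leq\Homeo(X)$ be commensurated by $V_{d,k}$. Then either $\Lambda$ contains the derived subgroup $V_{d,k}'$, or the closure of $\Lambda$ contains $L^k$ with finite index for some branching group $L$. Conversely, $V_{d,k}$ commensurates $L^k$ for every branching group $L$.
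\end{thm}

The first step is to show that in the second case $\Lambda$ is equicontinuous. For $\Lambda\leq V'_{d,k}$, this step follows from work of P.-E. Caprace and Le Boudec \cite{CLB}, who extend the Cantor action of an alternating full group to its Schlichting completions. We give a short elementary proof that applies to all subgroups of $\Homeo(X)$. The second step splits the closure of $\Lambda$ as a product. A. Garrido and C. Reid obtained such a splitting for second countable \tdlc groups that are assumed to be piecewise full \cite{GR}; we make no such assumption.

For subgroups of $\aaut$, we find an invariant tree. A rooted tree has \textbf{finite type} if the subtrees below its vertices fall into finitely many isomorphism classes.

\begin{thm}[See Theorem~\ref{thm:tree}]\label{intro:tree}
Let $V_{d,k}\leq G\leq\aaut$, and let $\Lambda$ be a commensurated subgroup of $G$ not containing $V'_{d,k}$. Then $X$ is the boundary of a locally finite rooted tree $\mc T$ of finite type such that $G\leq\AAut(\mc T)$ and $\Lambda\leq\Aut(\mc T)$.
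\end{thm}

We next consider the commensurated subgroups of $V_{d,k}$ itself. Le Boudec and Wesolek showed that the proper ones in $V$ are locally finite, and asked whether $V$ has more than three classes \cite[Question 6.5]{LBW}. W. Lederle constructed a countably infinite family of classes by letting $V$ almost act on different trees, and asked whether there are others \cite{Led}. Write $V(C)$ for the group of prefix replacement homeomorphisms of $C$.

\begin{thm}[See Section~\ref{sec:main}]\label{intro:V}
The following hold:
\begin{enumerate}
\item A subgroup of infinite index of $V_{d,k}$ is commensurated if and only if it is commensurable with $M^k$ for some $M\leq V(C)$ that is commensurable with $M^d$.
\item The group $V_{d,k}$ has exactly $2^{\aleph_0}$ commensurability classes of commensurated subgroups.
\item Only countably many of these classes contain a subgroup that is closed in $V_{d,k}$ for the topology of uniform convergence.
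\end{enumerate}
\end{thm}

Statement (1) is a structural criterion; we do not enumerate the groups $M$ that satisfy it.

\subsection{Applications}

Continuous homomorphisms from $\aaut$ to \tdlc groups have closed image \cite[Corollary 1.8]{LBW}. Theorem~\ref{intro:neretin} lets us treat homomorphisms that are not assumed continuous.

\begin{cor}\label{intro:hom}
Let $\varphi:\aaut\to H$ be an abstract homomorphism with dense image, where $H$ is a non-discrete \tdlc group. Then there is a continuous open homomorphism $\pi:H\to\aaut$ with compact kernel such that $\pi\circ\varphi$ is the identity.
\end{cor}

By a \textbf{completion} of Thompson's group $V$ we mean a non-discrete \tdlc group containing $V$ as a dense subgroup. Lederle asked whether completions must be topologically simple, and whether they must be groups of tree almost automorphisms \cite{Led}. We answer the first question negatively, and the second positively for topologically simple completions.

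\begin{thm}[See Theorem~\ref{thm:completion} and Corollary~\ref{cor:count}]\label{intro:completion}
Every completion $H$ of $V$ has a largest proper closed normal subgroup $N$. The group $N$ is locally elliptic, and $H/N$ embeds continuously in $\AAut(\mc T)$ for a tree $\mc T$ of finite type. Up to isomorphism, $V$ has exactly $\aleph_0$ topologically simple completions. It also has completions that are not topologically simple.
\end{thm}

\section{Preliminaries}

\subsection{Notation for $\Trd$}

Put $\Sigma:=\{0,\dots,d-1\}$. A \textbf{word} is a finite, possibly empty, sequence over $\Sigma$. A \textbf{vertex} always means a vertex of $\Trd$ other than the root. We write it as one of $k$ letters $e_1,\dots,e_k\notin\Sigma$ followed by a word. The \textbf{balls} of $X$ are the sets $wC$ with $w$ a vertex, and the balls of $C$ are the sets $wC$ with $w$ a word. The \textbf{level} of $w$, or of $wC$, is the length $|w|$. Two points whose longest common prefix has length $n$ are at distance $d^{-n}$.

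The following notation applies to both $X$ and $C$. For $f\in\Homeo(C)$, let $w*f$ be the homeomorphism that sends $w\xi$ to $wf(\xi)$ and is trivial outside $wC$. If $g$ preserves $wC$, its \textbf{section} $g|_w\in\Homeo(C)$ is defined by $g(w\xi)=w\,g|_w(\xi)$. A map is \textbf{canonical} on $uC$ if it has the form $u\xi\mapsto v\xi$ there.

For a group of homeomorphisms $G$ and a clopen set $Y$, we let $G_Y$ be the subgroup of elements supported in $Y$. For $M\leq\Homeo(C)$ and a partition $\mc P$ into balls, we put $M^{\mc P}:=\prod_{wC\in\mc P}w*M$. A branching group $L$ contains $w*L$ for every word $w$.

A group of homeomorphisms is \textbf{equicontinuous} if every clopen set has a finite orbit. Equivalently, it preserves arbitrarily fine finite clopen partitions, or its closure is compact.

\subsection{The groups $V_{d,k}$ and $\aaut$}

From now on $V$ denotes $V_{d,k}$. It consists of the homeomorphisms of $X$ that are canonical on all sufficiently small balls. For disjoint balls $uC$ and $vC$, the \textbf{transposition} $(u\;v)\in V$ exchanges $u\xi$ with $v\xi$ and is trivial elsewhere.

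Suppose that $u_1C,\dots,u_nC$ and $v_1C,\dots,v_nC$ are two lists of pairwise disjoint balls, neither of which covers $X$. Then some $g\in V$ satisfies $g(u_i\xi)=v_i\xi$ for all $i$ and $\xi$. We use this without comment. It implies that $V$ moves any proper clopen set into any ball, and that each pair of distinct points has a dense $V$-orbit in $X\times X$.

The group $V$ is finitely generated, and $V'$ is simple of index at most two \cite{Hig}. Since $V_B$ is non-abelian for each ball $B$, the centralizer of $V'$ in $\Homeo(X)$ is trivial. Hence every non-trivial normal subgroup of $V$ contains $V'$.

A non-trivial $g\in V$ maps some ball $uC$ canonically onto a disjoint ball $vC$ with $uC\cup vC\neq X$. Both $(u\;v)$ and $(u\;v)g$ then fix a ball pointwise. We can thus fix a finite symmetric generating set $S$ of $V$ in which each element fixes a ball pointwise.

We shall use two further known results.

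\begin{thm}[Kapoudjian \cite{Kap}; see {\cite[Section 2.2]{LBW}}]\label{thm:simple}
The abstract group $\aaut$ is simple.
\end{thm}

\begin{lem}\label{lem:locfin}
Equicontinuous subgroups of $V$ are locally finite.
\end{lem}

\begin{proof}
An element of $V$ of infinite order has a power that maps some ball properly into itself \cite[Section 3]{LBW}. An equicontinuous subgroup is therefore torsion, and torsion subgroups of $V$ are locally finite \cite[Theorem 3]{Rov}.
\end{proof}

\subsection{Commensurated subgroups}

We say that $A$ is \textbf{virtually contained} in $\Lambda$ if $|A:A\cap\Lambda|<\infty$, that is, if finitely many left cosets of $\Lambda$ cover $A$. This property passes to closures. Hence a homeomorphism that commensurates $\Lambda$ also commensurates $\ol\Lambda$.

Our convention is $[g,h]=ghg^{-1}h^{-1}$. The next lemma is the double commutator trick, in the form used in \cite[Lemma 4.1]{LBW}.

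\begin{lem}\label{lem:double}
Let $g,h\in\Homeo(X)$.
\begin{enumerate}
\item If $g$ and $h$ commensurate $\Lambda$, then $[[g,\lambda],h]\in\Lambda$ for all $\lambda$ in some finite index subgroup of $\Lambda$.
\item If $g$ and $h$ are supported in $B$ and $\lambda(B)\cap B=\emptyset$, then $[[g,\lambda],h]=[g,h]$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), write $[[g,\lambda],h]=(g\lambda g^{-1})\,\lambda^{-1}\,(h\lambda h^{-1})\,(hg\lambda^{-1}(hg)^{-1})$. For (2), note that $\lambda g^{-1}\lambda^{-1}$ commutes with $g$ and $h$.
\end{proof}

\begin{lem}\label{lem:converse}
If $M\leq\Homeo(C)$ is commensurable with $M^d$, then $V$ commensurates $M^k$.
\end{lem}

\begin{proof}
Splitting one ball of a partition $\mc P$ of $X$ replaces a factor $w*M$ of $M^{\mc P}$ by $w*M^d$. So all the groups $M^{\mc P}$ are commensurable with $M^k$. If $g\in V$ is canonical on the parts of $\mc P$, then $gM^{\mc P}g^{-1}=M^{g\mc P}$.
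\end{proof}

\section{Equicontinuity and branching groups}\label{sec:branching}

Theorem~\ref{intro:branching} follows from Lemma~\ref{lem:converse} and the two theorems of this section. In the first, the use of elements that are trivial near a given point is inspired by the uniformly recurrent subgroups appearing in \cite{CLB}.

\begin{thm}\label{thm:equi}
Let $\Lambda\leq\Homeo(X)$ be commensurated by $V$, and put $G:=\grp{V,\Lambda}$. If $\Lambda$ does not contain $V'$, then each clopen subset of $X$ is preserved by some finite intersection of $G$-conjugates of $\Lambda$. In particular, $\Lambda$ is equicontinuous.
\end{thm}

\begin{proof}
The subgroup $\Lambda$ is commensurated in $G$. Let $\mc F$ be the set of finite intersections of $G$-conjugates of $\Lambda$. We assume that a clopen set $Y$ is preserved by no member of $\mc F$, and we show that $V'\leq\Lambda$.

For $\Delta\in\mc F$, let $E_\Delta$ be the closure of $\{(x,\lambda x)\mid x\in X,\ \lambda\in\Delta\}$ in $X\times X$. Each $E_\Delta$ meets the compact set $Y\times(X\setminus Y)$, and $\mc F$ is closed under finite intersections. Hence $E:=\bigcap_{\Delta}E_\Delta$ contains a pair of distinct points. As $E$ is closed and $V$-invariant, $E=X\times X$. Consequently, for every $\Delta\in\mc F$, every non-empty open $\Delta$-invariant subset of $X$ is dense.

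Let $o$ be the trivial coset in $G/\Lambda$. The set $\Omega:=\Lambda So$ is finite, because $\Lambda$ has finite orbits on $G/\Lambda$. For $p\in\Omega$, put
\[
O_p:=\{x\in X\mid go=p\text{ for some }g\in G\text{ that is trivial near }x\}.
\]
This set is open. It is non-empty, since $\lambda so=\lambda s\lambda^{-1}o$ for $\lambda\in\Lambda$ and $s\in S$. It is invariant under the common stabilizer of $o$ and $p$, which belongs to $\mc F$. So each $O_p$ is dense, and the finitely many sets $O_p$ have a point in common.

There is therefore a ball $B$ such that $J:=G_{X\setminus B}$ satisfies $\Omega\subseteq Jo$. This says that $\Lambda S\subseteq J\Lambda$. The set $J\Lambda$ is then stable under right multiplication by $S$ and by $\Lambda$, so it equals $G$. Thus $J$ is transitive on $G/\Lambda$. Conjugating by $V$, we see that $G_Z$ is transitive on $G/\Lambda$ for every ball $Z$.

Take pairwise disjoint balls $Z_1,Z_2,Z_3$ and non-commuting $a,b\in V_{Z_1}$. Choose $c\in G_{Z_2}$ with $co=ao$. The element $c^{-1}a$ fixes $o$ and commutes with the transitive group $G_{Z_3}$, so it acts trivially on $G/\Lambda$. Since $c$ commutes with $b$, the element $[a,b]$ also acts trivially. The kernel of the action of $V$ on $G/\Lambda$ is thus non-trivial, so it contains $V'$. Hence $V'\leq\Lambda$.
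\end{proof}

The next proof uses two telescoping products, in the manner of the Eilenberg swindle.

\begin{thm}\label{thm:compact}
Let $K\leq\Homeo(X)$ be compact and commensurated by $V$. Then $K$ contains $L^k$ as an open subgroup for some branching group $L$.
\end{thm}

\begin{proof}
Closed subgroups of finite index are open. Thus, given $g\in V$, we have $g\lambda g^{-1}\in K$ for all $\lambda\in K$ close enough to $1$.

For a vertex $w$, put $R_w:=\{f\in\Homeo(C)\mid w*f\in K\}$. Conjugation by $V$ shows that these compact groups are pairwise commensurable, so any two of them agree in a neighborhood of $1$. We can therefore choose $m$ such that
\[
L:=\{f\in R_w\mid f\text{ preserves every ball of level }m\}
\]
is the same group for all vertices $w$ of level one or two. Then $L^k\leq K$. For each vertex $w$, all elements of $R_w$ close enough to $1$ lie in $L$. If $f\in L$ and $a\in\Sigma$, then $e_1*(a*f)=e_1a*f\in K$, and $a*f$ preserves the balls of level $m$. Hence $L^d\leq L$.

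\begin{claim}\label{claim:diff}
Let $uC$ and $vC$ be disjoint balls that do not cover $X$. Then $\lambda|_u(\lambda|_v)^{-1}\in L$ for all $\lambda\in K$ close enough to $1$.
\end{claim}

\begin{proof}[Proof of claim]
Put $f:=\lambda|_u(\lambda|_v)^{-1}$, which tends to $1$ with $\lambda$. Each assertion below holds for $\lambda$ close enough to $1$. First,
\[
(u*f)(v*f^{-1})=[\lambda,(u\;v)]\in K.
\]
Conjugate by a fixed element of $V$ mapping $uC$ and $vC$ canonically to $e_10C$ and $e_110C$. This shows that $h:=(0*f)(10*f^{-1})$ lies in $R_{e_1}$, and hence in $L$. So $L$ contains
\[
h\,(1*h)\cdots(1^{n-1}*h)=(0*f)(1^n0*f^{-1})
\]
for all $n\geq1$. Letting $n\to\infty$ gives $0*f\in L$. Thus $f\in R_{e_10}$, and so $f\in L$.
\end{proof}

\begin{claim}\label{claim:section}
For each vertex $u$, we have $\lambda|_u\in L$ for all $\lambda\in K$ close enough to $1$.
\end{claim}

\begin{proof}[Proof of claim]
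Put $z:=\lambda|_u$. Choose $v$ as in Claim~\ref{claim:diff}, and apply that claim to $(u,v)$ and to $(ua,v)$ for each $a\in\Sigma$. We obtain $z|_a\,z^{-1}\in L$ for all $a$.

Let $\delta$ be the endomorphism $f\mapsto\prod_{a\in\Sigma}a*f$ of $\Homeo(C)$. We have shown that $z\delta(z)^{-1}\in L^d\leq L$. Since $\delta(L)\leq L$, all the elements $\delta^j(z)\delta^{j+1}(z)^{-1}$ lie in $L$. Multiplying them gives $z\delta^n(z)^{-1}\in L$ for all $n$. As $\delta^n(z)$ preserves every ball of level $n$, it tends to $1$. Hence $z\in L$.
\end{proof}

Applying Claim~\ref{claim:section} to the vertices of level two shows that $(L^d)^k$ is open in $K$. Since $(L^d)^k\leq L^k\leq K$, the group $L^k$ is open in $K$ and $|L:L^d|$ is finite.
\end{proof}

\section{Invariant trees}\label{sec:trees}

In this section clopen sets are non-empty. Two clopen subsets of $X$ \textbf{cross} if they intersect and neither contains the other. A family $\mc A$ of clopen sets is \textbf{null} if, for each $\varepsilon>0$, only finitely many members have diameter at least $\varepsilon$. A homeomorphism $g$ \textbf{almost preserves} $\mc A$ if $g\mc A\mathbin{\triangle}\mc A$ is finite. For a null family, this means that $Y\in\mc A\Leftrightarrow gY\in\mc A$ for all $Y$ of sufficiently small diameter.

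\begin{defn}
A \textbf{tree structure} on $X$ is a null family $\mc T$ of pairwise non-crossing clopen sets that contains $X$ and is a basis of the topology.
\end{defn}

By compactness, each member of $\mc T$ is partitioned by its finitely many maximal proper submembers. So $\mc T$, ordered by inclusion, is a locally finite rooted tree with boundary $X$. The group $\Aut(\mc T)$ consists of the homeomorphisms preserving $\mc T$, and $\AAut(\mc T)$ consists of those almost preserving $\mc T$. As usual, $\Aut(\mc T)$ is a compact open, and hence commensurated, subgroup of $\AAut(\mc T)$. The balls together with $X$ give back $\Trd$.

We shall extract a tree structure from an almost preserved family by minimizing numbers of crossings. This idea, and Lemma~\ref{lem:corner}, come from B. Kr\"on's approach \cite{Kro} to M. Dunwoody's structure trees \cite{Dun}.

Let $Y$ be clopen, and write $\diam(Y)=d^{-n(Y)}$. Counting $X$ as a ball of level zero, $n(Y)$ is the level of the smallest ball containing $Y$, which we call the \textbf{hull} of $Y$. The \textbf{depth} $\rho(Y)$ is the least $j\geq0$ such that $Y$ is a union of balls of level $n(Y)+j$. Families of bounded depth are null. We write $c_{\mc A}(Y)$ for the number of members of $\mc A$ that cross $Y$.

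\begin{lem}\label{lem:depth}
Let $Y$ be clopen, and let $\mc A$ be a family of sets of depth at most $N$.
\begin{enumerate}
\item Members of $\mc A$ that cross $Y$ have diameter at most $d^N\diam(Y)$.
\item The number $c_{\mc A}(Y)$ is bounded in terms of $N$ and $\rho(Y)$.
\item At least $\rho(Y)-1$ balls cross $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
If $n(Y)\geq n(Z)+\rho(Z)$, then the hull of $Y$ is contained in $Z$ or disjoint from $Z$. The same holds with $Y$ and $Z$ exchanged. So if $Z\in\mc A$ crosses $Y$, then
\[
n(Y)-N<n(Z)<n(Y)+\rho(Y).
\]
This gives (1). The hull of $Z$ meets the hull of $Y$, so there are boundedly many possibilities for it. Each ball is the hull of boundedly many sets of depth at most $N$, and (2) follows.

For (3), suppose that $\rho(Y)\geq2$. Some ball of level $n(Y)+\rho(Y)-1$ meets both $Y$ and $X\setminus Y$. Every ball of level greater than $n(Y)$ that contains it crosses $Y$.
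\end{proof}

\begin{lem}\label{lem:corner}
Let $\mc A$ have bounded depth, put $c:=c_{\mc A}$, and suppose that $Y$ and $Y'$ cross. Then
\begin{align*}
c(Y\cap Y')+c(Y\cup Y')&\leq c(Y)+c(Y'),\\
c(Y\setminus Y')+c(Y'\setminus Y)&\leq c(Y)+c(Y').
\end{align*}
Both inequalities are strict if $Y\in\mc A$.
\end{lem}

\begin{proof}
Add a point $\infty$ to $X$. The \emph{sides} of a set are the set and its complement in $X\cup\{\infty\}$. Two sets cross exactly when each side of one meets each side of the other, a condition unchanged by taking complements. Call the four intersections of a side of $Y$ with a side of $Y'$ the \emph{corners}. The left side of each inequality counts crossings with two opposite corners.

Suppose that $Z\in\mc A$ does not cross $Y$. Then some side $Z_0$ of $Z$ lies in a side of $Y$. So $Z_0$ is disjoint from one of the two opposite corners, and $Z$ crosses at most one of them. The same holds if $Z$ does not cross $Y'$.

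Suppose that $Z$ crosses neither $Y$ nor $Y'$. The set $Z_0$ contains no side of $Y'$, since $Y'$ crosses $Y$. It therefore lies in a side of $Y'$, and hence in a corner. So $Z$ crosses no corner.

Summing over $Z$ gives the inequalities. The set $Z=Y$ contributes $0$ on the left and $1$ on the right.
\end{proof}

\begin{thm}\label{thm:tree}
Let $V\leq G\leq\aaut$, and let $\Lambda$ be a commensurated subgroup of $G$ not containing $V'$. Then there is a tree structure $\mc T$ of finite type on $X$ with $G\leq\AAut(\mc T)$ and $\Lambda\leq\Aut(\mc T)$.
\end{thm}

\begin{proof}
Let $\mc A$ be the family of all $\Lambda$-translates of balls. It is null, since $\Lambda$ is equicontinuous by Theorem~\ref{thm:equi}. Given $g\in G$, there are $g_1,\dots,g_r\in G$ with $g\Lambda\subseteq\bigcup_i\Lambda g_i$. Each $g_i$ maps all but finitely many balls to balls, and clopen sets have finite $\Lambda$-orbits. So $g\mc A\setminus\mc A$ is finite. The same holds for $g^{-1}$, and thus $G$ almost preserves $\mc A$.

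For each vertex $w$ of level two, fix $s_w\in V$ mapping $wC$ canonically onto a ball of level one. A sufficiently small $Y\in\mc A$ lies in some such $wC$, and $s_wY$ is a member of $\mc A$ with the same depth and $d$ times the diameter. Iterating, we reach one of finitely many sets. Hence $\mc A$ has bounded depth.

By Lemma~\ref{lem:depth}(2), $c_{\mc A}$ has a maximum $b$ on the set of balls. Put
\[
\mc B:=\{Y\text{ clopen}\mid c_{\mc A}(Y)\leq b\}.
\]
This family is $\Lambda$-invariant, and it has bounded depth by Lemma~\ref{lem:depth}(3). Define $\kappa(Y):=(c_{\mc A}(Y),c_{\mc B}(Y))$, and order $\mathbb Z^2$ lexicographically. The function $\kappa$ takes finitely many values on $\mc B$. Let $\mc N$ be the family of all $Y\in\mc B$ with the following two properties:
\begin{enumerate}[(a)]
\item there is $x\in Y$ such that $\kappa(Z)\geq\kappa(Y)$ for all clopen $Z$ with $x\in Z\subseteq Y$;
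\item $\kappa(Y\cup Z)\geq\kappa(Y)$ for all $Z\in\mc B$ crossing $Y$.
\end{enumerate}
The family $\mc T:=\mc N\cup\{X\}$ is null and $\Lambda$-invariant. We check the remaining properties in turn.

\emph{No two members of $\mc N$ cross.} Suppose that $Y,Y'\in\mc N$ cross, and let $x,x'$ be points given by (a). By Lemma~\ref{lem:corner},
\begin{align*}
\kappa(Y\cap Y')+\kappa(Y\cup Y')&<\kappa(Y)+\kappa(Y'),\\
\kappa(Y\setminus Y')+\kappa(Y'\setminus Y)&<\kappa(Y)+\kappa(Y').
\end{align*}
If $x\in Y'$, then (a) for $Y$ and (b) for $Y'$ contradict the first inequality. The case $x'\in Y$ is symmetric. Otherwise $x\in Y\setminus Y'$ and $x'\in Y'\setminus Y$, and (a) contradicts the second inequality.

\emph{The family $\mc N$ is a basis.} Fix $x\in X$, and let $B_n$ be the ball of level $n$ containing $x$. Let $\mu_n$ be the minimum of $\kappa(Y)$ over clopen $Y$ with $x\in Y\subseteq B_n$. Since $c_{\mc A}(B_n)\leq b$, every minimizer lies in $\mc B$. The sequence $(\mu_n)$ is thus non-decreasing with finitely many values, so it is constant for $n\geq n_0$, say. Let $Y$ be a minimizer for a large $n$. Then $Y$ satisfies (a). By Lemma~\ref{lem:depth}(1), every $Z\in\mc B$ crossing $Y$ lies in $B_{n_0}$, so $\kappa(Y\cup Z)\geq\mu_{n_0}=\kappa(Y)$. Hence $Y\in\mc N$.

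\emph{The group $G$ almost preserves $\mc N$.} Fix $g\in G$. By Lemma~\ref{lem:depth}(1), only small members of $\mc A$ or $\mc B$ cross a small set. So $c_{\mc A}(gY)=c_{\mc A}(Y)$ for all sufficiently small $Y$, and $g$ almost preserves $\mc B$. For the same reason, $\kappa(gY)=\kappa(Y)$ for all sufficiently small $Y$. When $Y$ is small, (a) and (b) involve only small sets. Therefore $Y\in\mc N\Leftrightarrow gY\in\mc N$ for all sufficiently small $Y$.

\emph{The tree $\mc T$ has finite type.} If $Y\in\mc T$ is sufficiently small and lies in the ball $wC$ of level two, then $s_w$ maps the subtree below $Y$ isomorphically onto the subtree below $s_wY$. Iterating, we reach one of finitely many members of $\mc T$.
\end{proof}

\section{Commensurated subgroups of $\aaut$ and $V_{d,k}$}\label{sec:main}

\subsection{The Neretin groups}

The main point is a lower bound for commensurated subgroups that involves no closure. We begin with a lemma.

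\begin{lem}\label{lem:rist}
Let $\Lambda\leq\Homeo(X)$ be infinite and commensurated by $V$. For every ball $D$ and every $n$, some ball $B\subseteq D$ has $n$ pairwise disjoint translates under $\Lambda_D$.
\end{lem}

\begin{proof}
We first show that $\Lambda_D\neq1$ for every ball $D$. Suppose that $\Lambda_D=1$. Then $\Lambda$ does not contain $V'$, so it is equicontinuous. Conjugation by $V$ shows that $\Lambda_Y$ is finite for every proper clopen set $Y$. Each $s\in S$ is supported in such a set $Y$. The elements $\lambda\in\Lambda\cap s^{-1}\Lambda s$ preserving $Y$ form a finite index subgroup of $\Lambda$, and they satisfy $[\lambda,s]\in\Lambda_Y$. So $s$ has finitely many $\Lambda$-conjugates. A finite index subgroup of $\Lambda$ therefore centralizes $V$ and is trivial, a contradiction.

Now suppose that $\lambda_1B,\dots,\lambda_nB$ are pairwise disjoint, with $B\subseteq D$ and $\lambda_i\in\Lambda_D$. Take a non-trivial $\mu\in\Lambda_B$ and a ball $B'\subseteq B$ disjoint from $\mu B'$. The $2n$ sets $\lambda_iB'$ and $\lambda_i\mu B'$ are pairwise disjoint. The lemma follows by induction.
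\end{proof}

The next proof starts with a diagonal argument of a kind familiar from work on automatic continuity; compare \cite{LMW}.

\begin{prop}\label{prop:lower}
Let $L$ be a branching group. If $\Lambda\leq\Homeo(X)$ is infinite and commensurated by $\grp{V,L^k}$, then $L^k$ is virtually contained in $\Lambda$.
\end{prop}

\begin{proof}
We first find a vertex $w$ such that $w*[L,L]\leq\Lambda$. Take pairwise disjoint balls $D_1,D_2,\dots$. By Lemma~\ref{lem:rist}, there are balls $B_n=w_nC\subseteq D_n$ such that $B_n$ has $n+1$ pairwise disjoint translates under $\Lambda_{D_n}$. Suppose that for every $n$ there are $g_n,h_n\in w_n*L$ with $[g_n,h_n]\notin\Lambda$. The products $g:=\prod_ng_n$ and $h:=\prod_nh_n$ converge in $L^k$. By Lemma~\ref{lem:double}(1), there is a subgroup $\Lambda_1\leq\Lambda$, of finite index $n$ say, such that $[[g,\lambda],h]\in\Lambda$ for all $\lambda\in\Lambda_1$.

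Among $n+1$ elements of $\Lambda_{D_n}$ giving disjoint translates of $B_n$, two lie in the same left coset of $\Lambda_1$. So some $\lambda\in\Lambda_1$ is supported in $D_n$ and satisfies $\lambda B_n\cap B_n=\emptyset$. Lemma~\ref{lem:double}(2) gives
\[
[g_n,h_n]=[[g_n,\lambda],h_n]=[[g,\lambda],h]\in\Lambda,
\]
a contradiction. The vertex $w$ therefore exists.

We may assume that $L\neq1$. Choose $\ell\in w*L$ and a ball $vC\subseteq wC$ disjoint from $\ell(vC)$. For $f\in L$, put $e(f):=\ell(v*f)\ell^{-1}$. This element is supported in $\ell(vC)$, and
\[
e(f)(v*f)^{-1}=[\ell,v*f]\in\Lambda.
\]
Let $uC$ be a ball disjoint from $wC$. Let $\Delta_1$ and $\Delta_2$ be the conjugates of $\Lambda$ by the transpositions $(v\;u)$ and $(v\;u0)$. Both transpositions commute with $e(f)$, so $e(f)(u*f)^{-1}\in\Delta_1$ and $e(f)(u0*f)^{-1}\in\Delta_2$. Hence
\[
u*\bigl(f\,(0*f)^{-1}\bigr)\in\Delta_1\Delta_2\qquad\text{for all }f\in L.
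\]

Every $p\in L$ has the form $f(0*f)^{-1}$ with $f\in L$. Indeed, the product $f:=p\,(0*p)(00*p)\cdots$ converges in $L$ and satisfies $f=p\,(0*f)$. Thus $u*L\subseteq\Delta_1\Delta_2$. Since $\Delta_1$, $\Delta_2$ and $\Lambda$ are commensurable, finitely many left cosets of $\Lambda$ cover $\Delta_1\Delta_2$. So $u*L$ is virtually contained in $\Lambda$. Conjugating by $V$, the same is true of each $e_i*L$, and hence of their direct product $L^k$.
\end{proof}

The proposition applies, for example, to the groups $\AAut_D(\Trd)$ of \cite{CdM}. Each of their infinite commensurated subgroups, closed or not, virtually contains a compact open subgroup.

\begin{thm}\label{thm:neretin}
Let $\Lambda\leq\Homeo(X)$ be commensurated by $\aaut$. Then $\Lambda$ is finite, or $\Lambda$ is commensurable with $\aut$, or $\Lambda$ contains $\aaut$.
\end{thm}

\begin{proof}
Suppose first that $V'\leq\Lambda$. As $V'$ has no proper finite index subgroup, it lies in every $\aaut$-conjugate of $\Lambda$. So $\Lambda$ contains the normal closure of $V'$ in $\aaut$, which is $\aaut$ by Theorem~\ref{thm:simple}.

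Suppose now that $\Lambda$ is infinite and does not contain $V'$. By Theorem~\ref{intro:branching}, $\Lambda$ is virtually contained in $L^k$ for some branching group $L$. Let $W\leq\Homeo(C)$ be the automorphism group of the $d$-ary rooted tree. It is branching, and $W^k$ has finite index in $\aut$. By Proposition~\ref{prop:lower}, $W^k$ is virtually contained in $\Lambda$. It is therefore enough to show that $L\leq W$.

The subgroup $W\cap L$ is closed of finite index in $W$, so it contains $w*W$ for some word $w$. Fix $n\geq1$. Let $\mc Q$ be a finite $L$-invariant clopen partition of $C$ that refines the partition into balls of level $|w|+n$. Let $d^{-j}$ be the largest diameter of a part of $\mc Q$ inside $wC$, so that $j\geq|w|+n$.

The group $w*W$ is transitive on pairs of points of $wC$ at distance $d^{-j}$. Every such pair therefore lies in one part of $\mc Q$. Any two points of a ball of level $j$ are joined by a chain of at most two such pairs. So the parts of $\mc Q$ inside $wC$ are exactly the balls of level $j$.

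Let $w'$ be an extension of $w$ of length $j-n$. Since $w'*L\leq L$ preserves $\mc Q$, the group $L$ permutes the balls of level $n$. As $n$ was arbitrary, $L\leq W$.
\end{proof}

\subsection{The Higman--Thompson groups}

A subgroup of $V$ has infinite index exactly when it does not contain $V'$. We first show that the closure of a commensurated subgroup of infinite index is determined, up to finite index, by finite data.

\begin{prop}\label{prop:finitedata}
Let $\Lambda\leq V$ be commensurated and of infinite index. Then the closure $\ol\Lambda$ in $\Homeo(X)$ contains $L^k$ with finite index, where $L$ is a branching group of the form
\[
L_F:=\ol{\grp{w*F\mid w\text{ a word}}}
\]
for a finite set $F\subseteq V(C)$.
\end{prop}

\begin{proof}
Let $L$ be given by Theorem~\ref{intro:branching}. Since $L^k$ is open in $\ol\Lambda$, the group $\Lambda\cap L^k$ is dense in $L^k$. Taking sections, we see that $V(C)\cap L$ is dense in $L$. As $L^d$ is open in $L$, there is a finite set $F\subseteq V(C)\cap L$ with $L=FL^d$. By induction, $L=L_F\prod_{|w|=n}w*L$ for every $n$. The second factor preserves all balls of level $n$, so the closed subgroup $L_F$ is dense in $L$.
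\end{proof}

If $\Lambda$ is moreover closed in $V$, then it is commensurable with $V\cap L_F^k$. There are countably many sets $F$, so Theorem~\ref{intro:V}(3) follows.

Without closedness, the infinite products of Section~\ref{sec:branching} are unavailable. We replace them by the following induction principle.

\begin{lem}\label{lem:induction}
Let $L$ be branching, let $P\leq L\cap V(C)$, and let $P_0$ be a finite index subgroup of $P$ with $P_0\leq P^d$. There is a finite set $T\subseteq P$ with the following property: if $M\leq P$ contains $T$ and $P_0\cap M^d$, then $M=P$.
\end{lem}

\begin{proof}
Write $P=T_0P_0$ with $T_0\subseteq P$ finite. Choose $m$ such that all elements of $T_0$ are canonical on all balls of level $m$. By compactness of $L$, there is $N$ such that each element of $L$ maps each ball of level $N$ into a ball of level $m$. Let $T$ consist of $T_0$ and of all $f\in P$ such that $f^{-1}$ is canonical on all balls of level $N$. This set is finite, because $C$ has finitely many partitions into $d^N$ balls.

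Let $M$ be as in the statement, and let $f\in P$. Define $f_w\in P$ for all words $w$ as follows. Put $f_\emptyset:=f$. Given $f_w$, write $f_w=t_wf_w'$ with $t_w\in T_0$ and $f'_w\in P_0$, and put $f_{wa}:=f'_w|_a$. If $f_{wa}\in M$ for all $a\in\Sigma$, then $f_w\in M$. It thus suffices to show that $f_w\in T$ for all sufficiently long $w$.

For a word $u$, let $\sigma_u:C\to C$ be the map $\xi\mapsto u\xi$. By construction, $f_w\sigma_a=t_w\sigma_af_{wa}$. Fix $w=a_1\cdots a_n$, and put $t_j:=t_{a_1\cdots a_{j-1}}$. Then
\[
f\sigma_w=\theta_1f_w,\qquad\text{where }\theta_j:=t_j\sigma_{a_j}\cdots t_n\sigma_{a_n}\text{ and }\theta_{n+1}:=1.
\]
Let $B$ be a ball of level $N$. Since $\sigma_a\ell=(a*\ell)\sigma_a$ for $\ell\in L$, each map $\sigma_{a_j}\theta_{j+1}$ has the form $\ell\sigma_u$ with $\ell\in L$. It therefore sends $B$ into a ball of level $m$, on which $t_j$ is canonical. By descending induction on $j$, the map $\theta_1$ is canonical on $B$.

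If $w$ is long enough, then $f\sigma_w=\sigma_u$ for some word $u$. In that case $\sigma_uf_w^{-1}=\theta_1$, so $f_w^{-1}$ is canonical on $B$. Hence $f_w\in T$.
\end{proof}

Together with Lemma~\ref{lem:converse}, the next result proves Theorem~\ref{intro:V}(1).

\begin{thm}\label{thm:V}
Let $\Lambda\leq V$ be commensurated and of infinite index. Then $\Lambda$ is commensurable with $R^k$ for some $R\leq V(C)$ that is commensurable with $R^d$.
\end{thm}

\begin{proof}
By Theorem~\ref{intro:branching}, we may pass to a finite index subgroup and assume that $\Lambda\leq(L^d)^k$ with $L$ branching. Then $\Lambda$ preserves each ball of level two. Fix three distinct vertices $y,v,u$ of level two, and put $Y:=yC\cup vC$. Define
\[
P:=\{\lambda|_y\mid\lambda\in\Lambda\},\quad A:=\{\lambda|_y\mid\lambda\in\Lambda_Y\},\quad R:=\{\lambda|_y\mid\lambda\in\Lambda_{yC}\}.
\]
The group $P\leq L\cap V(C)$ is locally finite by Lemma~\ref{lem:locfin}, and $A$ and $R$ are normal in $P$. We show that both have finite index.

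For $a\in\Sigma$, choose $g_a\in V_Y$ mapping $yaC$ canonically onto $yC$. Put $\Lambda_1:=\Lambda\cap\bigcap_ag_a^{-1}\Lambda g_a$, and let $P_1$ be its image in $P$. Take $\lambda\in\Lambda_1$ and $f:=\lambda|_y$. Then $\lambda$ preserves $yaC$, and $f|_a=(g_a\lambda g_a^{-1})|_y\in P$. So $P_1\leq P^d$. Moreover $[\lambda,g_0]\in\Lambda_Y$, and taking the section at $y$ gives
\[
f\,(f|_0)^{-1}\in A\qquad\text{for all }f\in P_1.
\]
Every subgroup $M$ with $A\leq M\leq P$ therefore contains $P_1\cap M^d$. By Lemma~\ref{lem:induction}, $P=A\grp T$ for a finite set $T$. As $P$ is locally finite, $|P:A|$ is finite.

Let $z$ be either $u$ or a child of $u$, and put $\tau:=(y\;z)$. For $\lambda\in\Lambda_Y\cap\tau\Lambda\tau$ and $f:=\lambda|_y$, the commutator $[\lambda,\tau]$ lies in $\Lambda$. That is,
\begin{equation}\label{eq:anti}
(y*f)(z*f^{-1})\in\Lambda.
\end{equation}
Since $|P:A|$ is finite, there is a finite index subgroup $P_2\leq P_1$ such that \eqref{eq:anti} holds for all $f\in P_2$ and all these $z$. The subgroup $P_3:=P_2\cap P_2^d$ also has finite index in $P$.

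Let $f\in P_3$, and put $p:=f|_0f|_1\cdots f|_{d-1}$. Multiplying the elements \eqref{eq:anti} for the pairs $(f|_a,ua)$ gives $(y*p)(u*f^{-1})\in\Lambda$. Comparing with \eqref{eq:anti} for $(f,u)$, we obtain $pf^{-1}\in R$. So every subgroup $M$ with $R\leq M\leq P$ contains $P_3\cap M^d$. As before, Lemma~\ref{lem:induction} implies that $|P:R|$ is finite.

Now let $w$ be any vertex, and conjugate by an element of $V$ mapping $yC$ canonically onto $wC$. We see that $w*R$ is virtually contained in $\Lambda$, and that $\lambda|_w\in R$ for all $\lambda$ in a finite index subgroup of $\Lambda$. Hence $\Lambda$ is commensurable with $R^{\mc P}$ for every partition $\mc P$ of $X$ into balls. In particular $\Lambda$, $R^k$ and $(R^d)^k$ are commensurable, and so are $R$ and $R^d$.
\end{proof}

\subsection{A continuum of commensurability classes}

\begin{thm}\label{thm:continuum}
The group $V$ has exactly $2^{\aleph_0}$ commensurability classes of commensurated subgroups.
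\end{thm}

\begin{proof}
The upper bound holds because $V$ is countable.

Call the words $00101$ and $00111$ \textbf{blocks}. No non-empty proper suffix of a block is a prefix of a block, so two occurrences of blocks in a sequence never overlap. To \textbf{switch} an occurrence is to replace it by the other block. Switching does not change the positions at which blocks occur.

Let $\alpha$ be a finitely supported function from the vertices to $\mathbb Z/2\mathbb Z$. Define $g_\alpha$, on vertices and on $X$, by switching exactly those occurrences whose preceding prefix $w$ in the input satisfies $\alpha(w)=1$. The input can be recovered from the output from left to right, so $g_\alpha$ permutes each level. It is canonical on small balls, so $g_\alpha\in V$. The homeomorphism $g_\alpha$ determines $\alpha$. Since occurrences do not overlap,
\[
g_\alpha g_\beta=g_\gamma,\qquad\text{where }\gamma(w)=\alpha(g_\beta w)+\beta(w).
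\]
Thus the elements $g_\alpha$ form a subgroup $\Phi$ of $V$.

For $I\subseteq\{2,3,\dots\}$ and $g=g_\alpha$, define a finitely supported function $b_I(g)$ on the vertices by
\[
b_I(g)(w):=\alpha(w0)+\sum_{n\in I}\alpha(w0^n1).
\]
No block ends in $0$ or in $001$. Hence $h(w0)=h(w)0$ and $h(w0^n1)=h(w)0^n1$ for all $h\in\Phi$ and $n\geq2$. It follows that $b_I(gh)(w)=b_I(g)(hw)+b_I(h)(w)$. So
\[
\Lambda_I:=\{g\in\Phi\mid b_I(g)=0\}
\]
is a subgroup, and its right cosets in $\Phi$ are the fibers of $b_I$. In particular, a subgroup of $\Phi$ is virtually contained in $\Lambda_I$ if and only if $b_I$ takes finitely many values on it.

We show that $V$ commensurates $\Lambda_I$. Let $s\in V$ be given by $p_i\xi\mapsto q_i\xi$, where the balls $p_iC$ partition $X$. The elements $g_\alpha\in\Lambda_I$ for which $\alpha$ vanishes at all levels less than $\max_i|p_i|$ form a finite index subgroup $\Delta$. For $g_\alpha\in\Delta$, we have $sg_\alpha s^{-1}=g_{\alpha'}$, where $\alpha'(q_iu)=\alpha(p_iu)$ for all words $u$ and $\alpha'$ vanishes elsewhere. Therefore
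\[
b_I(g_{\alpha'})(q_iu)=b_I(g_\alpha)(p_iu)=0.
\]
So $b_I(g_{\alpha'})$ is supported on the finite set of proper prefixes of the $q_i$, and $b_I$ takes finitely many values on $s\Delta s^{-1}$. Thus $s\Lambda_Is^{-1}$ is virtually contained in $\Lambda_I$ for every $s\in V$, as required.

Finally, let $I\neq J$, and take $m\in I\mathbin{\triangle}J$. Given a vertex $w$, define a finitely supported $\alpha$ as follows. On vertices not ending in $0$, it is the indicator function of $w0^m1$. On the others, put $\alpha(u0):=\sum_{n\in I}\alpha(u0^n1)$. Then $g_\alpha\in\Lambda_I$, and
\[
b_J(g_\alpha)(w)=\sum_{n\in I\mathbin{\triangle}J}\alpha(w0^n1)=1.
\]
Since $w$ is arbitrary and each function $b_J(g)$ has finite support, $b_J$ takes infinitely many values on $\Lambda_I$. So $\Lambda_I$ and $\Lambda_J$ are not commensurable.
\end{proof}

\section{Applications}

Both applications rest on the following consequence of Theorem~\ref{thm:equi}; compare the extension theorem for alternating full groups in \cite{CLB}.

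\begin{lem}\label{lem:extend}
Let $V\leq G\leq\Homeo(X)$, and suppose that $G$ is embedded abstractly as a dense subgroup of a non-discrete \tdlc group $H$. Let $U\leq H$ be a compact open subgroup, and put $\Lambda:=G\cap U$. Then $\Lambda$ is infinite, is commensurated in $G$, and does not contain $V'$. The inclusion of $G$ in $\Homeo(X)$ extends to a continuous homomorphism $\pi:H\to\Homeo(X)$. If $K$ is the closure of $\Lambda$ in $\Homeo(X)$, then $\pi(U)=K$ and $\pi(H)=GK$.
\end{lem}

\begin{proof}
The group $U$ is infinite, residually finite and commensurated in $H$, and $\Lambda$ is dense in it. This gives the assertions about $\Lambda$. By Theorem~\ref{thm:equi}, each clopen set is preserved by $G\cap U'$ for some open subgroup $U'\leq H$. So the inclusion of $G$ in $\Homeo(X)$ is continuous for the topology induced by $H$. It extends to $H$ because the Polish group $\Homeo(X)$ is complete for its two-sided uniformity. The last assertion holds since $U$ is compact and $H=GU$.
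\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro:hom}]
By Theorem~\ref{thm:simple}, $\varphi$ is injective, so Lemma~\ref{lem:extend} applies to $G=\aaut$. By Theorem~\ref{thm:neretin}, $\Lambda$ is commensurable with $\aut$. Hence $K$ is a compact open subgroup of $\aaut$, and $|K:\Lambda|$ is finite. It follows that $\pi(H)=\aaut$. The map $\pi$ is continuous and open for the \tdlc topology on $\aaut$, since it restricts to a continuous surjection $U\to K$ of compact groups.

The open subgroup $\pi^{-1}(K)$ contains $\varphi(K)$ densely, and finitely many cosets of $U$ cover $\varphi(K)$. So $\pi^{-1}(K)$ is compact, and hence so is $\ker\pi$.
\end{proof}

Recall that a commensurated subgroup $\Lambda\leq G$ has a \textbf{Schlichting completion} \cite{Sch}. This is a \tdlc group receiving a homomorphism from $G$ with dense image, such that $\Lambda$ is the preimage of a compact open subgroup. If $\pi$ in Lemma~\ref{lem:extend} is injective, then $\Lambda=G\cap K$. The Schlichting completions of the non-closed subgroups of $\aaut$ mentioned in the introduction therefore show that the kernel in Corollary~\ref{intro:hom} can be non-trivial.

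For the rest of the paper we take $d=k=2$, so that $V$ is Thompson's group and is simple. For a branching group $L$, we give $\grp{V,L^k}$ the group topology in which the commensurated compact subgroup $L^k$ is open. A subgroup of a locally compact group is \textbf{locally elliptic} if each of its finite subsets lies in a compact subgroup.

\begin{thm}\label{thm:completion}
Every completion $H$ of $V$ has a largest proper closed normal subgroup $N$, and the following hold:
\begin{enumerate}
\item $N$ is locally elliptic;
\item $H/N$ is isomorphic to $\grp{V,L_F^k}$ for some finite $F\subseteq V(C)$ such that $L_F$ is non-trivial and branching;
\item $H/N$ embeds continuously in $\AAut(\mc T)$ for a tree $\mc T$ of finite type.
\end{enumerate}
Conversely, every group $\grp{V,L_F^k}$ as in (2) is a topologically simple completion of $V$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:extend} with $G=V$, and put $N:=\ker\pi$. Let $M$ be a closed normal subgroup of $H$ not contained in $N$. Choose $m\in M$ and a ball $B$ with $\pi(m)B\cap B=\emptyset$, and take non-commuting $g,h\in V_B$. For $v\in V$ close enough to $m$, Lemma~\ref{lem:double}(2) gives $[[g,v],h]=[g,h]$. Passing to the limit, $[g,h]=[[g,m],h]\in M$. Since $V$ is simple and dense, $M=H$. So $N$ is the largest proper closed normal subgroup.

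The open subgroup $O:=\pi^{-1}(K)$ contains $N$. It has the dense subgroup $V\cap K$, which is locally finite by Lemma~\ref{lem:locfin}. Let $E\subseteq O$ be finite and symmetric, with $1\in E$. Then $UEU=E'U$ for a finite set $E'\subseteq V\cap K$. By induction, $(UEU)^n=(E')^nU$ for all $n\geq1$. Hence $\grp{E,U}$ lies in the compact set $\grp{E'}U$, which proves (1).

By Proposition~\ref{prop:finitedata}, the infinite group $K$ has an open subgroup $L_F^k$ with $L_F$ branching. As $\Lambda$ is dense in $K$, we have $\pi(H)=VK=\grp{V,L_F^k}$. The map $\pi$ is continuous and open onto this group, since it restricts to a continuous surjection $U\to K$ of compact groups. This proves (2).

Theorem~\ref{thm:tree} gives $\mc T$ with $V\leq\AAut(\mc T)$ and $\Lambda\leq\Aut(\mc T)$. Then $K\leq\Aut(\mc T)$, and (3) follows.

Conversely, let $L_F$ be non-trivial and branching. It is then infinite, and $V\cap L_F^k$ is dense in $L_F^k$. So $\grp{V,L_F^k}$ is a completion of $V$. For this completion $\pi$ is the inclusion in $\Homeo(X)$, so $N$ is trivial.
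\end{proof}

\begin{cor}\label{cor:count}
Up to isomorphism, $V$ has exactly $\aleph_0$ topologically simple completions. It also has completions that are not topologically simple.
\end{cor}

\begin{proof}
There are at most countably many topologically simple completions by Theorem~\ref{thm:completion}(2). Lederle constructed infinitely many that are pairwise not locally isomorphic \cite{Led}.

Let $\Lambda$ be an infinite proper commensurated subgroup of $V$. Its Schlichting completion is a completion of $V$. If it is topologically simple, then $\pi$ is injective, so $\Lambda=V\cap K$ is closed in $V$ for the topology of uniform convergence. By Theorem~\ref{intro:V}, this happens for only countably many of the $2^{\aleph_0}$ commensurability classes.
\end{proof}

The proof gives $2^{\aleph_0}$ completions that are not topologically simple, counted up to isomorphisms that are the identity on $V$. It does not distinguish them as topological groups.

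\begin{quest}
Does Thompson's group $V$ embed densely in uncountably many pairwise non-isomorphic Schlichting completions?
\end{quest}

\end{document}
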